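# A three-circles proof of the continuity of logarithmic capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kalmykov–Kovalev theorem on the convergence of capacities and Green functions of uniformly perfect planar sets, in its corrected and sharp form. Everything follows from one inequality for polynomials, which is proved by solving a quadratic equation and applying the three-circles theorem. The proof also gives explicit error bounds.

## 1. Known results and what is new

A compact set $K\subset\mathbb C$ with more than one point is *$\alpha$-uniformly perfect*, where $0<\alpha<1$, if for every $a\in K$ and $0<r\le\operatorname{diam}K$ there is $b\in K$ with $\alpha r\le|a-b|\le r$.

For a compact set $X$, put $X(r)=\{z:\operatorname{dist}(z,X)\le r\}$. If $\operatorname{cap}X>0$, let $g_X$ be the Green function, with pole at $\infty$, of the unbounded component $\Omega_X$ of $\overline{\mathbb C}\setminus X$. We extend it by zero outside $\Omega_X$ and put
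$$\omega_X(r)=\sup_{X(r)}g_X<\infty .$$
We call $X$ *regular* if $\operatorname{cap}X>0$ and $\Omega_X$ is regular for the Dirichlet problem.

Throughout, $E_n$ is compact and $\alpha_n$-uniformly perfect, $E$ is compact with more than one point, and the Hausdorff distance $d_n=d_H(E_n,E)$ tends to $0$. We omit indices with $d_n=0$, for which $E_n=E$, and write
$$A_n=\log(1/\alpha_n),\qquad t_n=\log(1/d_n).$$

**Known results.** Aseev and Lazareva proved that $\operatorname{cap}E_n\to\operatorname{cap}E$ when $\inf\alpha_n>0$ (see [1]). The main theorem of Kalmykov and Kovalev [1] assumes only that
$$\sup_n\, d_n\exp(24A_n\log A_n)<\infty. \tag{1}$$
It asserts that $\operatorname{cap}E_n\to\operatorname{cap}E$, that $g_{E_n}\to g_E$ uniformly, and that $E$ is regular.

The last two assertions are false as stated, as the same authors showed in November 2026 [2]. Regularity of $E$ has to be assumed to get uniform convergence; Section 5 contains a short counterexample. In [2, Theorems 1.2 and 1.4] they proved the corrected theorem under a weaker hypothesis, namely parts (a) and (b) below. They also showed that no factor tending to infinity can be inserted in this hypothesis.

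**Theorem 1.** *Suppose that $A_n=O(t_n)$.*

*(a) $\operatorname{cap}E_n\to\operatorname{cap}E$.*

*(b) If $\operatorname{cap}E>0$, then $g_{E_n}\to g_E$ uniformly on $\mathbb C$ if and only if $E$ is regular.*

*(c) If $\operatorname{cap}E>0$ and $A_n=o(t_n)$, then $g_{E_n}\to g_E$ at every point of $\mathbb C$, whether or not $E$ is regular.*

All three parts apply under (1). Indeed, (1) says that $24A_n\log A_n\le t_n+O(1)$, which forces $A_n=o(t_n)$.

The proof in [1] rests on Pommerenke's local capacity bound [3] and on an explicit form of Siciak's Hölder estimate for Green functions. The proof in [2], the simplest I know of, has five ingredients:

- Pommerenke's bound, obtained from a measure on a Cantor subset;
- a bound for the equilibrium potentials of small pieces of $E_n$;
- an energy-transfer theorem that moves measures from $E$ to $E_n$;
- weak convergence of equilibrium measures, to pass to Green functions;
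- regularity of uniformly perfect sets, quoted from the Hölder estimate.

**What is new.** We replace all five ingredients by one elementary inequality, Lemma 3. Applied to the Vandermonde determinant it gives (a), and applied to polynomials in one variable it gives (b) and (c). We construct no measures and quote no result about uniformly perfect sets. The method is planar, whereas the capacity results of [2] also cover $\mathbb R^m$ and Riesz kernels.

The argument proves the following explicit bounds, which are not in [1] or [2].

**Theorem 2.** *Let $K$ be $\alpha$-uniformly perfect and let $E$ be compact, with $d_H(K,E)\le d$, where $0<d\le\min(1/64,\operatorname{diam}K)$. Put*
$$\kappa=\frac{24\log(4/\alpha)}{\log(1/d)},\qquad \rho=2\sqrt d .$$
*Then*
$$\operatorname{cap}E\,\Big(\frac{\operatorname{cap}E}{\operatorname{cap}E(\rho)}\Big)^{\kappa}\le\operatorname{cap}K\le\operatorname{cap}E(\rho). \tag{2}$$
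*If $\operatorname{cap}E>0$, then everywhere in $\mathbb C$*
$$-\omega_E(\rho)\le g_K-g_E\le\omega_K(d)\le\kappa\,\omega_E(\rho). \tag{3}$$

As a by-product, Proposition 4 shows that the original statement in [1], including regularity of $E$, is true when $t_{n+1}=O(t_n)$.

**Credit for ideas.** Choosing two points of $K$ at each scale is also the starting point of Pommerenke's bound. Passing from subharmonicity to capacity through the Vandermonde determinant is the idea behind Yamaguchi's theorem [5]. Convexity properties of the growth of polynomials on the sets $X(r)$ are studied in [6].

## 2. Textbook facts

For a polynomial $f$ in $N$ complex variables and a compact set $X\subset\mathbb C$, write
$$\|f\|_X=\max\{|f(z_1,\dots,z_N)|:\ z_1,\dots,z_N\in X\}.$$
We use the classical descriptions of capacity and of the Green function by polynomials, and the three-circles theorem.

**(F1) Capacity** [4, Theorems 5.5.2 and 5.1.3]. With $\Delta_N=\prod_{1\le i<j\le N}(z_i-z_j)$,
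$$\operatorname{cap}X=\lim_{N\to\infty}\|\Delta_N\|_X^{2/(N(N-1))}.$$
Also, $\operatorname{cap}X(r)\downarrow\operatorname{cap}X$ as $r\downarrow0$.

**(F2) Green function** [4, Theorems 5.5.7 and 4.4.9]. If $\operatorname{cap}X>0$, then for all $z\in\mathbb C$
$$g_X(z)=\sup\Big\{\frac1k\log\frac{|p(z)|}{\|p\|_X}:\ k\ge1,\ 0\ne p\in\mathbb C[z],\ \deg p\le k\Big\}.$$
(Outside $\Omega_X$ the right side is $0$ by the maximum principle.) The set $X$ is regular if and only if $g_X$ is continuous on $\mathbb C$, or equivalently $\omega_X(r)\to0$ as $r\to0$.

**(F3) Three circles.** Let $v$ be subharmonic on $\mathbb C$ and let $x,y>0$. If $v\le M_1$ on $|\lambda|=e^{-x}$ and $v\le M_2$ on $|\lambda|=e^{y}$, then
$$\frac{v(1)-M_1}{x}\le\frac{M_2-v(1)}{y}.$$
This is the maximum principle in the annulus, applied to $v$ minus an affine function of $\log|\lambda|$.

## 3. The lemma

The lemma is a three-circles inequality in which the inner radius is zero.

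**Lemma 3.** *Let $K$ be $\alpha$-uniformly perfect, $0<r\le\operatorname{diam}K$ and $R\ge8r$. Every polynomial $f$, in any number of variables, satisfies*
$$\|f\|_{K(r)}^{1+\kappa}\le\|f\|_K\,\|f\|_{K(R)}^{\kappa},\qquad\text{where }\ \kappa=\frac{12\log(4/\alpha)}{\log(R/r)}.$$

The reason is that the roots of $(w-a)(w-b)=\lambda$ approach $\{a,b\}$ at the rate $|\lambda|$ as $\lambda\to0$, but move away only at the rate $|\lambda|^{1/2}$ as $\lambda\to\infty$.

*Proof.* Assume $f\ne0$. Put $m(s)=\log\|f\|_{K(s)}$, which is finite for $s>0$, and let $q=(\alpha/4)^3$. We first show that
$$\frac{m(r)-m(qr)}{\log(1/q)}\le\frac45\cdot\frac{m(R)-m(r)}{\log(R/r)}. \tag{4}$$

Choose $z_1,\dots,z_N\in K(r)$ with $\log|f(z_1,\dots,z_N)|=m(r)$. For each $j$ choose $a_j,b_j\in K$ with
$$|z_j-a_j|\le r,\qquad \alpha r\le|a_j-b_j|\le r.$$
Let $P_j(w)=(w-a_j)(w-b_j)$, so that $|P_j(z_j)|\le2r^2$. For $\lambda\in\mathbb C$ define
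$$v(\lambda)=\max\big\{\log|f(w_1,\dots,w_N)|:\ P_j(w_j)=\lambda P_j(z_j)\text{ for all }j\big\}.$$
Taking $w_j=z_j$ shows that $v(1)\ge m(r)$.

The function $v$ is subharmonic on $\mathbb C$. Indeed, since $a_j\ne b_j$, each of the $N$ quadratic equations has a double root for at most one $\lambda$. Away from these points the roots are locally holomorphic in $\lambda$, so $v$ is locally the maximum of $2^N$ functions $\log|h|$ with $h$ holomorphic. The finitely many exceptional points are removable because $e^v$ is continuous.

Suppose that $P_j(w_j)=\lambda P_j(z_j)$. The distances $|w_j-a_j|$ and $|w_j-b_j|$ have product at most $2r^2|\lambda|$, and the larger one is at least $\alpha r/2$. Estimating the smaller one gives
$$\operatorname{dist}(w_j,K)\le\frac{4r|\lambda|}{\alpha}\qquad\text{and}\qquad\operatorname{dist}(w_j,K)\le r\sqrt{2|\lambda|}.$$
By the first bound, $v\le m(qr)$ on the circle $|\lambda|=q^{4/3}$. By the second, $v\le m(R)$ on the circle $|\lambda|=(R/r)^{5/3}$, because $2\le(R/r)^{1/3}$. Now (F3), with $x=\frac43\log(1/q)$ and $y=\frac53\log(R/r)$, gives (4).

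Since $1/q\ge8$, we may also apply (4) with $(q^kr,q^{k-1}r)$ in place of $(r,R)$, for every $k\ge1$. Thus each difference $m(q^kr)-m(q^{k+1}r)$ is at most $4/5$ of the preceding one. By continuity of $f$, we have $m(q^kr)\to m(0)$. Summing the geometric series and using (4) once more,
$$m(r)-m(0)\le5\big(m(r)-m(qr)\big)\le\kappa\big(m(R)-m(r)\big).$$
Exponentiating proves the lemma. $\square$

## 4. Proofs of the theorems

Let $K,r,R,\kappa$ be as in Lemma 3. The exponent $\kappa$ does not depend on $N$, so taking $f=\Delta_N$ and using (F1) gives
$$(\operatorname{cap}K(r))^{1+\kappa}\le\operatorname{cap}K\,(\operatorname{cap}K(R))^\kappa. \tag{5}$$
In particular $\operatorname{cap}K>0$, since $K(r)$ contains a disk. Taking polynomials in one variable with $\|f\|_K=1$ and using (F2) gives
$$(1+\kappa)\,\omega_K(r)\le\kappa\,\omega_K(R). \tag{6}$$
For $R=8r$ the number $\kappa$ does not depend on $r$, and letting $r\to0$ in (6) forces $\omega_K(0+)=0$. So every uniformly perfect compact set is regular.

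**Proof of Theorem 2.** Take $r=d$ and $R=\sqrt d\ge8d$. The exponent in Lemma 3 is then the $\kappa$ of Theorem 2, and
$$E\subset K(d),\qquad K\subset K(R)\subset E(\rho).$$
These inclusions and (5) give (2).

Now let $\operatorname{cap}E>0$. By the same inclusions and (F2), every polynomial $p$ of degree at most $k$ satisfies
$$\|p\|_K\le e^{k\omega_E(\rho)}\|p\|_E,\qquad \|p\|_E\le e^{k\omega_K(d)}\|p\|_K.$$
Hence $-\omega_E(\rho)\le g_K-g_E\le\omega_K(d)$, again by (F2). The upper bound, used on $K(R)\subset E(\rho)$, gives
$$\omega_K(R)\le\omega_E(\rho)+\omega_K(d).$$
Substitute this in (6) and cancel $\kappa\,\omega_K(d)$ to obtain $\omega_K(d)\le\kappa\,\omega_E(\rho)$. $\square$

**Proof of Theorem 1.** Since $\operatorname{diam}E_n\to\operatorname{diam}E>0$, Theorem 2 applies for large $n$ with $K=E_n$ and $d=d_n$. The corresponding numbers $\rho_n$ tend to $0$, and the $\kappa_n$ are bounded because $A_n=O(t_n)$.

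(a) By (F1), $\operatorname{cap}E(\rho_n)\to\operatorname{cap}E$. So both outer terms of (2) tend to $\operatorname{cap}E$. This includes the case $\operatorname{cap}E=0$.

(b) If $E$ is regular, then $\omega_E(\rho_n)\to0$, and (3) gives uniform convergence. Conversely, each $g_{E_n}$ is continuous because $E_n$ is regular. Uniform convergence therefore makes $g_E$ continuous, so $E$ is regular.

(c) Here $\kappa_n\to0$ and $\omega_E(\rho_n)$ is bounded, so (3) gives $\limsup g_{E_n}\le g_E$. For each fixed polynomial $p$ we have $\|p\|_{E_n}\to\|p\|_E$, so (F2) gives $\liminf g_{E_n}\ge g_E$. $\square$

## 5. The regularity assertion of [1]

This section is not needed for the proofs above. It shows that regularity cannot be deduced from (1), and then gives a mild extra condition under which it can.

**A counterexample.** This is a variant of [2, Proposition 5.2]. We construct decreasing sets $F_n$, each a finite union of nondegenerate closed intervals, and increasing finite sets $X_n$. Start with $F_1=[0,1]$ and $X_0=\varnothing$.

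Given $F_n\supset X_{n-1}$, put $E_n=F_n\cup[2,3]$. This set is $\alpha_n$-uniformly perfect, with $\alpha_n$ equal to one sixth of the length of its shortest component. Make three choices:

1. a number $\delta_n\in(0,1/n)$ with $\delta_n\exp(24A_n\log A_n)\le1$;
2. a finite set $X_n$ with $X_{n-1}\subset X_n\subset F_n\subset X_n(\delta_n)$;
3. a set $F_{n+1}$ with $X_n\subset F_{n+1}\subset F_n$ and $\operatorname{cap}F_{n+1}<1/n$.

The last choice is possible by (F1), since $\operatorname{cap}X_n=0$.

The set $F=\bigcap F_n$ has capacity zero and contains every $X_n$. So $E=F\cup[2,3]$ satisfies $d_H(E_n,E)\le\delta_n$, and (1) holds. Since $F$ is polar, $g_E=g_{[2,3]}$ on $\mathbb C\setminus E$. This function has a positive limit at each point of $F$, whereas every $g_{E_n}$ tends to $0$ there. Hence $E$ is not regular, and the convergence is not uniform even on $\mathbb C\setminus E$.

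Such examples require very large jumps in the sequence $t_n$.

**Proposition 4.** *If $A_n=o(t_n)$ and $t_{n+1}=O(t_n)$, then $E$ is regular and $g_{E_n}\to g_E$ uniformly on $\mathbb C$.*

*Proof.* Form a subsequence by starting from a large index and following each chosen index $n$ by the first $n'>n$ with $t_{n'}\ge3t_n$. After relabelling, $d_{n+1}\le d_n^3$, and still $t_{n+1}=O(t_n)$.

Apply Theorem 2 with $(E_{n+1},E_n,2d_n)$ in place of $(K,E,d)$. The exponent $\kappa$ tends to $0$, since $A_{n+1}=o(t_n)$. Put $\eta_n=\omega_{E_n}(2\sqrt{2d_n})$. For large $n$ we have $\kappa\le1/2$ and $2\sqrt{2d_{n+1}}\le2d_n$, so (3) gives
$$|g_{E_{n+1}}-g_{E_n}|\le\eta_n,\qquad \eta_{n+1}\le\omega_{E_{n+1}}(2d_n)\le\eta_n/2.$$
Thus the subsequence $g_{E_n}$ converges uniformly on $\mathbb C$.

Since $g_{E_n}(z)=\log|z|-\log\operatorname{cap}E_n+o(1)$ as $z\to\infty$, the numbers $\log\operatorname{cap}E_n$ have a finite limit. Now apply Theorem 1 to the subsequence. Part (a) gives $\operatorname{cap}E>0$, part (c) identifies the uniform limit as $g_E$, and part (b) shows that $E$ is regular. Part (b), applied to the original sequence, completes the proof. $\square$

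## References

[1] S. Kalmykov and L. V. Kovalev, *Continuity of logarithmic capacity*, arXiv:2105.09771 (2021).

[2] S. Kalmykov and L. V. Kovalev, *Hausdorff continuity of logarithmic and Riesz capacities*, arXiv:2611.20215 (2026).

[3] Ch. Pommerenke, *Uniformly perfect sets and the Poincaré metric*, Arch. Math. 32 (1979), 192–199.

[4] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[5] H. Yamaguchi, *Sur une uniformité des surfaces constantes d'une fonction entière de deux variables complexes*, J. Math. Kyoto Univ. 13 (1973), 417–433.

[6] M. Baran and L. Białas-Cież, *Convexity properties related to extremal functions*, arXiv:1808.01604 (2018).
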